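# Covering moves, one band at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobtcheva and Piergallini proved that local moves on simple coverings of $B^4$ branched over ribbon surfaces account exactly for 2-equivalence of 4-dimensional 2-handlebodies. We give a short proof, valid in each fixed degree $d\ge 4$. The main point is that a band attached to the branching surface is determined, up to the moves, by the framed knot to which it lifts. This reduces to a statement about knots in branched coverings of $S^3$.

## Introduction

Every closed connected oriented 3-manifold is a simple 3-fold covering of $S^3$ branched over a link, by the theorem of Hilden, Hirsch and Montesinos. Likewise, every connected oriented 4-dimensional 2-handlebody is such a covering of $B^4$, branched over a ribbon surface [8]. Montesinos asked which moves relate two descriptions of one manifold. For 3-manifolds, Piergallini [11] and Apostolakis [1] treated degrees 3 and 4. Bobtcheva and Piergallini settled all degrees as a consequence of the following result [3, Theorem 1].

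**Theorem 1.** *Take two connected simple coverings of $B^4$ branched over ribbon surfaces, and stabilize them to any common degree $d\ge4$. They define 2-equivalent oriented handlebodies if and only if the resulting labelled surfaces are related by labelled 1-isotopy and the moves $R_1$ and $R_2$.*

The proof in [3] builds a surface from a whole Kirby diagram. It checks on pictures that this surface is independent of several choices and invariant under each Kirby move, and then brings every surface into that form. A relative version appears in [4]. The algebraic presentation of handlebodies obtained there has since received a direct proof that avoids coverings [2], and Mukherjea [10] has reproved the 3-dimensional consequence. We know of no other proof of Theorem 1 itself.

We deduce Theorem 1 from a statement about a single band.

**Theorem 2.** *Let $F$ be a labelled ribbon surface defining a connected covering of degree at least 4. If two disjoint bands $b_1,b_2$ on $F$ lift to isotopic framed knots in the boundary of the covering, then $F\cup b_1$ and $F\cup b_2$ are related by labelled 1-isotopy and the moves $R_1$ and $R_2$.*

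A handle slide is an isotopy in the boundary of the remaining handles, so slides need no separate treatment. To prove Theorem 2 we free one sheet of the covering and apply the following result to the others.

**Theorem 3.** *Let $p:Y\to S^3$ be a connected simple covering of degree at least 3, branched over a link. Suppose that $p$ embeds two isotopic framed knots of $Y$ as unknots missing the branching link. Then they are joined by an isotopy during which the projection stays embedded.*

Several ingredients have earlier sources. Running a closed ribbon along a knot diagram, unknotted by changing sheets at its crossings, is the construction of [3], which builds on [9]. Lemmas 1.1(c) and 1.2 are elementary facts from [3], reproved here. Proposition 4.1 follows the plan of the degree reduction in [3], without its preliminary special position. Our use of ascending diagrams resembles their use for link polynomials [7], and Lemma 4.2 has a 2-dimensional relative in [12]. The new steps are Theorems 2 and 3 and the reduction to them.

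We assume no result of [3] or [4]. We use general position, Reidemeister's theorem, elementary handle theory [5], and the handle structure of a covering from [8], recalled below.

## 1. Preliminaries

The moves are specified in [3] by figures. We restate them in words.

### Ribbon surfaces

We represent a *ribbon surface* $F\subset B^4$ by its diagram. This is a compact surface without closed components, immersed in $S^3$, whose only singularities are arcs where a ribbon pierces the interior of another piece.

A *band on* $F$ is a narrow embedded rectangle that meets $\partial F$ exactly in its two ends. It may pierce $F$. A *presentation* of $F$ is a decomposition into disjoint embedded disks and disjoint bands on their union.

*1-isotopy* is generated by ambient isotopy and the following changes of a presentation. The names of (ii) and (iii) are those used for banded unlinks [6].

1. (i) Isotopy of the bands, as disjoint bands on the union of the disks.
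2. (ii) *Sliding* an end of a band along another band.
3. (iii) *Swimming*: the place where a band pierces a disk is carried along another band into the next disk.
4. (iv) Growing or retracting a *tongue*, that is, a band leading to a new disk, its *tip*, which nothing else meets.

**Lemma 1.1.**

(a) *An isotopy of $b$ as a band on $F$ changes $F\cup b$ by a 1-isotopy. The same holds for $F\cup A$ when a closed ribbon $A$ (a narrow annulus or Möbius strip) is isotoped in $S^3-\partial F$.*

(b) *Let a 3-ball $V$ meet a disk $D$ of a presentation in a disk of $\partial V$, and let $\partial V$ miss the other disks. Then pushing $D$ across $V$ is a 1-isotopy.*

(c) *Any two presentations of $F$ are related by (i)–(iv).*

*Proof.* (a) Present $F$ with very short bands. A generic isotopy of $b$ is of type (i) except at finitely many times. At those times an end of $b$ passes a short band, which is a slide, or the core of $b$ crosses one, which is a swim. An isotopy of $A$ is a composition of isotopies that each move only a band in $A$.

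(b) It is equivalent to pull the contents of $V$ through $D$. Bands go through by (i). To bring a disk $D'$ through, grow a tongue from it through $D$. Move onto the tip, by (ii) and (iii), all the bands that meet $D'$, and retract what is left of $D'$ into the tip.

(c) We can subdivide a band by growing a tongue alongside it and sliding its end to the tip. We can split a disk along an arc by growing a tongue and moving onto it whatever lies on one side of the arc. So assume that all piercing arcs are cocores of bands. The other cocores avoid the double arcs, and we may add or delete them as long as the whole system cuts $F$ into disks.

If two such systems cross, follow an arc of the second from $\partial F$ to its first crossing with an arc $a$ of the first. Add to the first system the two arcs obtained by surgering $a$ along this path, and delete $a$. This lowers the number of crossings. When none is left, pass through the union of the systems. ∎

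### Branched coverings

A simple covering of degree $d$ branched over $F$ is described by numbering the sheets over $S^3-F$ and labelling the pieces of $F$ with transpositions of $\Sigma_d$. A ribbon that pierces a piece labelled $\tau$ has its label conjugated by $\tau$. Thus, in Lemma 1.1(b), the labels inside $V$ are conjugated by the label of $D$. From now on all surfaces and bands are labelled.

Write $M(F)$ for the covering, oriented by $B^4$, and $Y(F)$ for its boundary. Call $F$ *transitive* if $M(F)$ is connected. Equivalently, the labels of the disks of a presentation generate $\Sigma_d$. A *stabilization* $F^+$ is obtained by adding a separate disk labelled $(i\;\,d{+}1)$.

The preimage in $Y(F)$ of a band $b$ on $F$ consists of $d-2$ disks and an annulus made of two copies of $b$. The annulus is a framed knot $\tilde b$, the *lift* of $b$. A half twist in $b$ changes its framing by one. We use two facts from [8].

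- The covering branched over disjoint disks has $d$ 0-handles and one 1-handle for each disk. The belt sphere of this 1-handle consists of two copies of the disk.
- $M(F\cup b)$ is $M(F)$ with a 2-handle attached along $\tilde b$.

So a presentation of $F$ makes $M(F)$ a 2-handlebody.

### Ribbon moves

Given arcs in a horizontal disk, the *upright* surface over them is their product with a vertical interval. At a crossing, one strip is made narrower and pierces the other.

**Move $R_1$.** Take three points $x_1,x_2,x_3$ of a disk, permuted by the rotation of $120^\circ$, and join them radially to the boundary. Join $x_1$ to $x_2$ by a simple arc that crosses the third segment once and otherwise avoids the segments. In the upright surface, let the strip over this arc be the piercing one. Thus two of three *legs* form one ribbon, which pierces the end of the third. Let the legs be labelled $(i\,j),(i\,k),(j\,k)$, with $i,j,k$ distinct. The move rotates this configuration by $120^\circ$, keeping the outside and its labels fixed.

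**Move $R_2$.** If a ribbon pierces a piece whose label is disjoint from its own, pull it out across the boundary of that piece.

Write $F\sim F'$ for the relation generated by these moves and labelled 1-isotopy. Inverses come for free. Indeed $R_1^{-1}=R_1^2$, and $R_2$ is undone by pushing a finger through the piece and removing one of the two new intersections.

**Lemma 1.2.** *The following operations preserve the $\sim$-class.*

(a) *Transferring a half twist from one leg of the $R_1$ configuration to another.*

(b) *Joining two adjacent tongue tips labelled $(i\,j)$ and $(i\,k)$ into one ribbon, which pierces a new small disk labelled $(j\,k)$.*

(c) *Passing a ribbon through another one with disjoint label.*

*Proof.* (a) Rotate until the two legs form one ribbon, slide the twist along it, and rotate back.

(b) Push the first tip through the second. It emerges as a stub labelled $(j\,k)$. Rotate so that the stub becomes the pierced leg.

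(c) Enter by $R_2^{-1}$ across one edge and leave by $R_2$ across the other. ∎

The legs in $R_1$ can also be drawn flat. Giving each a quarter turn commutes with the rotation and yields our picture, up to half twists on the legs. The proof of (a) works whatever these twists are, so all such drawings define the same relation $\sim$.

Fix disks $T_1,\dots,T_{d-1},D_1,D_2,\dots$ in disjoint small balls, with $T_k$ labelled $(k\;\,k{+}1)$ and every $D_m$ labelled $(2\,3)$. For a finite set $I$, let $U_I$ be the union of all the $T_k$ and of the $D_m$ with $m\in I$.

**Lemma 1.3.** *A transitive surface of degree $d\geq4$ is 1-isotopic to one presented by bands on some $U_I$.*

*Proof.* View the labels of the disks as the edges of a connected graph on $\{1,\dots,d\}$. By Lemma 1.1(b), any of them can be conjugated by any other. If a spanning tree contains $(1\,j)$ and $(j\,k)$, we can replace the latter by $(1\,k)$. Hence every spanning tree can be turned into the star centred at 1, and therefore into the path $(1\,2),\dots,(d{-}1\;\,d)$. These labels generate $\Sigma_d$, so we can conjugate each remaining label into $(2\,3)$. Finally, isotope the disks into place. ∎

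### Handlebodies

*2-equivalence* is generated by isotopy of attaching maps, handle slides, and creation or cancellation of pairs of handles of indices at most 2.

The disks $T_k$ alone give a 4-ball $B$, whose handles cancel down to one 0-handle. Each $D_m$ adds a 1-handle $h_m$ to $B$. Put $W_I=M(U_I)$, and write $(W_I,L)$ for the result of attaching 2-handles along a framed link $L$. We need the following form of a familiar fact.

**Lemma 1.4.** *Two 2-equivalent handlebodies $(W_I,L)$ are related, through handlebodies of this form, by:*

(K1) *isotopies and slides of 2-handles;*

(K2) *adding or deleting a 1-handle together with a 2-handle that crosses its belt sphere once, no other 2-handle running over it.*

*Proof.* As usual, contracting a maximal tree of 0- and 1-handles at each stage lets us work with the single 0-handle $B$, at the cost of 1-handle slides. Before cancelling a 1-handle, we slide the other 2-handles off it. Apart from (K1) and (K2), there remain only motions of a 1-handle $h$, by isotopy or sliding.

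Create a parallel copy $h'$ of $h$, with a 2-handle $K$ running once over both. Slide over $K$ everything else that runs over $h$, so that it runs over $h'$ instead. Then cancel $h$ against $K$. These three steps replace $h$ by $h'$. If we first subject $h'$ to the required motion, dragging the attaching curves along, the same steps replace $h$ by the moved handle.

We may therefore assume that 1-handles never move. By general position, the auxiliary ones that occur have small feet, disjoint from each other and from those of the initial and final 1-handles. An isotopy of $\partial B$ fixing the latter carries them to unused handles $h_m$. ∎

## 2. From labelled ribbon surfaces to handlebodies

This section proves the "if" part of Theorem 1.

**Proposition 2.1.** *The 2-equivalence class of $M(F)$ is independent of the presentation and is preserved by $\sim$ and by stabilization.*

*Proof.* Changes (i)–(iii) break up into isotopies of one band $b$, as a band on the rest $F'$ of the surface. Such an isotopy lifts to an isotopy of $\tilde b$ in $Y(F')$, that is, to isotopies and slides over the other 2-handles. A tongue gives a cancelling pair of 1- and 2-handles. With Lemma 1.1(c), this settles presentations and 1-isotopy.

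Stabilization adds a cancelling pair of 0- and 1-handles. In $R_2$, a band crosses the boundary of a disk while its lift lies in sheets that are unramified there, so the lift moves by an isotopy.

In $R_1$, regard the strip over the arc as a band. The rest of the surface is then unchanged by the move. The sheets $i,j,k$ form a connected 3-fold covering of the horizontal disk with three simple branch points, which is an annulus. The arc lifts to a simple closed curve that crosses once the proper arc formed by two copies of the first radial segment. This curve is therefore a core of the annulus, and its framing is vertical. The same is true after the rotation, so the two lifts are isotopic. ∎

## 3. From knots to labelled ribbon surfaces

Let $p:Y\to S^3$ be a connected simple covering of degree $d-1\ge3$, branched over a link $\Lambda$. Knots in $Y$ are framed. Call a knot $K$ *regular* if it misses $p^{-1}(\Lambda)$ and $p$ embeds it. We write $\gamma=p(K)$.

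A *passage* pushes $K$ once, generically, across $p^{-1}(\Lambda)$. It is *ordinary* if $p$ is unramified at that point. Otherwise it is *ramified*, and up to isotopy through regular knots it has the model
$$p(x,y,z)=(x^2-y^2,\,2xy,\,z),\qquad K_s(u)=(u,s,u),\qquad |s|\le\varepsilon. \tag{1}$$
In both cases $\gamma$ stays embedded. A *$p$-isotopy* is an isotopy through regular knots, except for finitely many passages. We write $K\approx K'$ if there is a $p$-isotopy from $K$ to $K'$.

If an isotopy is supported in disjoint balls, each meeting the knot in one arc, then the framing it produces depends only on the final position. This takes care of framings in the next two lemmas and in the proof of Theorem 3.

### Changing crossings in the projection

A *chord* of a regular knot $K$ is an arc $\delta\subset S^3$ meeting $\gamma$ exactly in its ends. It is framed so as to specify a crossing change: a finger of $\gamma$ is pushed along $\delta$ and through the strand at the other end. Up to isotopy near $\delta$, it does not matter from which end we start.

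A chord missing $\Lambda$ is *bad* if one of its lifts has both ends on $K$, and *good* otherwise. The crossing change along a good chord lifts to an isotopy of $K$, ending in a regular knot $K^\delta$.

To put a *hook* on an arc is to push a piece of it along a path to $\Lambda$, and across $\Lambda$. This inserts a transposition into the monodromy along the arc. Since the monodromy group is the full symmetric group, we can obtain any transposition. If the lift of a bad chord with both ends on $K$ runs in sheet $i$, then any hook $(i\,j)$ makes the chord good.

For a finite set $\Delta$ of disjoint chords, define $K^\Delta$ by putting one such hook on each bad chord and then performing all the crossing changes.

**Lemma 3.1.** *The $\approx$-class of $K^\Delta$ does not depend on the hooks. It is unchanged when $K$ moves by a $p$-isotopy and $\Delta$ follows by any isotopy of chords, even one that crosses $\Lambda$.*

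*Proof.* First let two *good* chords $\delta,\delta'$ differ by one crossing with $\Lambda$, with transposition $\tau$. Lift $\delta$ from each of its ends, starting on $K$, and let $i,j$ be the sheets in which the two lifts reach the place of the crossing. Since both chords are good, $i\ne j$ and $\tau(i)\neq j$. So $\tau$ fixes $i$ or $j$, say $i$. Push the finger from the end corresponding to $i$. Moving this finger across $\Lambda$ amounts to two ordinary passages. Hence
$$K^\delta\approx K^{\delta'}. \tag{2}$$

Next take two hooks $(i\,j)$ and $(i\,k)$ on a bad chord, disjoint by general position. If $j\ne k$, the chord carrying both hooks is still good, and (2) compares it with either choice. If $j=k$, compare both with a hook $(i\,l)$, where $l$ is a third sheet. This proves the first assertion.

In a generic family, hooks can be carried along and kept away from the passages of $K$. It remains to consider a chord crossing $\Lambda$. If it is good before and after, use (2). If it is bad on exactly one side, the good position is the bad one with a hook. If it is bad on both sides, put the same hook on both positions and use (2). ∎

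**Lemma 3.2.** *If $\delta$ is the chord at the crossing of a small kink of $\gamma$, then $K^\delta\approx K$.*

*Proof.* In the coordinates of (1), consider the embedded arcs
$$J_{s,c}(u)=(u,\;u^2-s,\;cu),$$
where $s,c$ are small and are cut off away from $u=0$. The projection of $J_{s,c}$ is embedded unless $c=0$ and $s\ge0$.

For $s>0$ and $c\ne0$, the projection has one kink, which winds around the $z$-axis. Its chord joins the points $u=\pm\sqrt s$ and is good. Changing this crossing replaces $c$ by $-c$. But we can also go from $(s,c)$ to $(s,-c)$ through the half-plane $s<0$, and this is a $p$-isotopy. So the lemma holds for these model kinks, which occur with both signs.

Any regular knot acquires a model kink of either sign by a $p$-isotopy: bring an arc next to the ramification curve, in the position $J_{s,c}$ with $s<0$, and increase $s$. The chords of two kinks of the same sign are isotopic along $\gamma$ when $\Lambda$ is ignored. Lemma 3.1 now gives the general case. ∎

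*Proof of Theorem 3.* Let $K_t$, $0\le t\le1$, be a generic isotopy between the two knots. We prove that $K_0\approx K_1$. The isotopy is a $p$-isotopy except at finitely many times, when $\gamma_t$ has a double point off $\Lambda$.

Choose a base point on the knot that is never involved in a passage or a double point. Identify $S^3$ with $\mathbb R^3\cup\infty$ by charts depending on $t$, so that $\gamma_t$ is standard near the base point, placed at $\infty$. Since $\gamma_0$ and $\gamma_1$ are unknots, we can arrange that both are horizontal straight lines. For generic charts, the planar diagram of $\gamma_t$ changes by Reidemeister moves and crossing changes.

Let $\Delta_t$ consist of the vertical chords at those crossings where the strand met first is the upper one. Changing these crossings makes the diagram *ascending*. Since $\Delta_0$ and $\Delta_1$ are empty, it suffices to show that the $\approx$-class of $K_t^{\Delta_t}$ is constant. By Lemma 3.1, only the changes of the diagram need attention.

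*A crossing change.* The two strands of $K_t$ lie in different sheets, since $K_t$ is embedded. So the short chord between them is good. It belongs to $\Delta_t$ on exactly one side of the critical time, and both sides give the same knot.

*A first Reidemeister move.* Either no chord is added, or Lemma 3.2 applies.

*A second or third Reidemeister move.* At the critical time, the two or three strands involved meet a vertical segment $\sigma$, which generically misses $\Lambda$. Put hooks on $\sigma$ between the strands, so that the corresponding points of $K_t$ lie on different lifts of $\sigma$. This is possible because there are at least three sheets. The hooks come from an ambient isotopy supported away from $\gamma_t$ for nearby $t$. By Lemma 3.1 we may incorporate this isotopy into the charts.

Now the strands lie in different sheets over a thin cylinder around $\sigma$, so all chords in the cylinder are good. The ascending tangles before and after the move differ by a Reidemeister move, hence are isotopic in the cylinder. This isotopy lifts to an isotopy through regular knots. ∎

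### Closed ribbons

Now let $Y=Y(G)$, where $G$ is a transitive surface of degree $d-1\ge3$. For a regular knot $K$, let $f(K)$ be the integer describing the projected framing of $\gamma$. Take a closed ribbon along $\gamma$ with $f(K)$ right-handed *half* twists relative to the zero framing. Label it $(i\,d)$ wherever $K$ runs in sheet $i$. Its union with $G$ is a labelled surface $G_K$ of degree $d$.

**Lemma 3.3.** *If $K\approx K'$, then $G_K\sim G_{K'}$.*

*Proof.* Isotopy through regular knots is covered by Lemma 1.1(a), and an ordinary passage is a move $R_2^{\pm1}$.

For a ramified passage, turn the model (1) about its axis so that $G$ is the half-plane $x\le0$, $y=0$. The projection of $K_s$ pierces it once, with direction $(0,2s,1)$. Cut $G$ back so that, for $s=\varepsilon$, this happens at the tip of a narrow tongue along the $x$-axis.

Pass from the projection of $K_\varepsilon$ to that of $K_{-\varepsilon}$ through the arcs $(u^2-\varepsilon^2,2su,u)$. Their direction at $u=0$ turns positively about the $x$-axis. Keep the tip transverse to them by turning it in the same sense, through a total angle $\pi$. This is an isotopy of the diagram, and it leaves a right-handed half twist in the tongue. The three labels at the intersection are $(i\,j),(i\,d),(j\,d)$, so Lemma 1.2(a) transfers the twist to the closed ribbon.

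This is the twist required. Indeed, the framing vector $(0,1,0)$ of $K_s$ projects to $(-2s,2u,0)$. As $u$ increases, this vector makes a clockwise half turn for $s>0$ and a counterclockwise one for $s<0$. So $f(K_{-\varepsilon})=f(K_\varepsilon)+1$. ∎

**Proposition 3.4.** *If disjoint bands $c_1,c_2$ on $G$ have isotopic lifts, then $(G\cup c_1)^+\sim(G\cup c_2)^+$.*

*Proof.* Absorbing most of each band into $G$ as tongues, we may assume that the bands are short and pierce nothing. Let $c$ be either of them, labelled $(i\,j)$. Draw it upright over a segment, with the two adjacent tongues of $G$ prolonging that segment.

Since $G$ is transitive, we can carry the stabilizing disk through disks of $G$ until it arrives beside $c$ with label $(j\,d)$. Draw it upright too, and push a finger of $c$ through it. The horizontal picture now has a bigon with sides labelled $(i\,d)$ and $(j\,d)$, and each corner is an $R_1$ configuration.

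Rotate both corners so that the two sides of the bigon join up. The result is $G$ together with an upright closed ribbon, over a circle that surrounds the two tongue ends. This surface is $G_K$, where $K$ is a vertically framed lift of that circle.

The sheets $i,j$ over the horizontal disk form an annulus, of which both $K$ and $\tilde c$ are cores. So $K$ is isotopic to $\tilde c$, and its projection is unknotted. The knots obtained from $c_1$ and $c_2$ are therefore $p$-isotopic, by the proof of Theorem 3. Apply Lemma 3.3. ∎

## 4. The equivalence theorem

To use Proposition 3.4 we must free one sheet.

**Proposition 4.1.** *Let $b_1,b_2$ be disjoint bands on a transitive surface $F$ of degree $d\ge4$. There are disjoint bands $c_1,c_2$ on a transitive surface $G$ of degree $d-1$ such that $F\cup b_k\sim(G\cup c_k)^+$ for $k=1,2$. Moreover, a diffeomorphism $Y(F)\to Y(G)$ takes each $\tilde b_k$ to $\tilde c_k$.*

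*Proof.* We work on $F\cup b_1\cup b_2$, with a presentation extending one of $F$. We use only three kinds of operation, each of which remains legitimate when either $b_k$ is deleted. Each also preserves $(Y(F),\tilde b_1,\tilde b_2)$ up to diffeomorphism.

- We use 1-isotopies that move $\partial F\cup b_1\cup b_2$ by an ambient isotopy. Such an isotopy lifts.
- We use moves $R_2^{\pm1}$. The two pieces that cross involve different sheets, so each component over the ball of the move sees only an isotopy.
- We use Lemma 1.2(b) once, away from the $b_k$. By the proof of Proposition 2.1, it changes $Y(F)$ by a diffeomorphism supported over the ball of the move.

As in Lemma 1.3, arrange that the disks form some $U_I$. Put $S=T_1$ and $T=T_{d-1}$. Their labels $(1\,2)$ and $(d{-}1\;\,d)$ are disjoint. Call the sheets $2,\dots,d-1$ *middle*, and use the same word for labels involving only these sheets. All disks other than $S$ and $T$ have middle labels. The disks cut the bands into *segments*.

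*Step 1: removing the label $(1\,d)$.* Remove by $R_2$ all ribbon intersections with disjoint labels. A segment labelled $(1\,d)$ then pierces $S$ or $T$ at each of its ends. If both ends are on the same one of these disks, push a finger of the segment through the other. So we may assume that every such segment $\sigma$ runs from $S$ to $T$.

Split off from $S$ a small disk $S_0$ containing the end of $\sigma$, joined to the rest of $S$ by a band. Push $T$ across a neighbourhood of $\sigma\cup S_0$. The joining band now pierces $T$. Remove this intersection by $R_2$, and merge $S_0$ back into $S$. The band containing $\sigma$ now meets $S$ and $T$ in the opposite order, and its successive labels have changed as follows:
$$(2\;d),\ (1\;d),\ (1\;\,d{-}1)\quad\longrightarrow\quad(2\;d),\ (2\;\,d{-}1),\ (1\;\,d{-}1).$$
Repeat until no segment is labelled $(1\,d)$.

*Step 2: separating sheets $1$ and $d$.* Let $X_1$ be the union of $S$ and the segments whose labels involve $1$. Let $X_d$ be the union of $T$ and the segments whose labels involve $d$. These are disjoint thickened graphs, with vertices $S$ and $T$. After finitely many crossing changes between an edge of one and an edge of the other, they are separated by a sphere.

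To perform such a change, push a finger of a segment of $X_1$ up to the relevant segment of $X_d$, along an arc that otherwise misses both graphs. The finger meets only middle disks. So it arrives with a label $(1\,i)$, facing a label $(j\,d)$, where $i,j$ are middle sheets. If $i=j$, let it make a detour through a middle disk whose label involves $i$. Such a disk exists because $d\ge4$, and the detour is only an isotopy of $X_1\cup X_d$. Now the labels are disjoint, and Lemma 1.2(c) applies.

*Step 3: freeing sheet $d$.* Grow a tongue from $S$ through $T_2,\dots,T_{d-2}$, so that its tip is labelled $(1\;\,d{-}1)$, and include it in $X_1$. Choose a ball $V$ containing $X_d$ and missing $X_1$. After narrowing the middle disks, $\partial V$ meets the surface only in cross-sections of ribbons with middle labels. Refine the presentation so that these lie in bands.

Prolong the tongue outside $V$, and grow one from $T$ inside $V$, until they face each other across $\partial V$. Join them by Lemma 1.2(b). The new disk $E$ is labelled $(1\,d)$, and we may take it to lie in $\partial V$.

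Push $E$ across $V$. This replaces $d$ by $1$ in all labels inside $V$, none of which involved $1$. Now $E$ is the only piece whose label involves $d$, and only ribbons with middle labels pierce it. Remove them by $R_2$. Then $E$ is a stabilizing disk, and the rest is the required $G\cup c_1\cup c_2$. ∎

*Proof of Theorem 2.* Combine Propositions 4.1 and 3.4. ∎

We also need to realize attaching curves by bands.

**Lemma 4.2.** *Let $L\subset\partial W_I$ be the lift of a system of disjoint bands on $U_I$. Any framed knot $K$ in $\partial W_I-L$ is isotopic there to the lift of one more band $b$, disjoint from the others.*

*Suppose moreover that the given bands miss a disk $D_m$ of $U_I$, and that $K$ crosses the belt sphere of $h_m$ once. Then $b$ can be chosen to meet $D_m$ only in one of its ends.*

*Proof.* Start with any band $b$ having an end on $T=T_{d-1}$. In the second case, let it begin on $D_m$ and acquire the label of $T$ by passing through disks $T_k$. In that case we also make $K$ agree with $\tilde b$ near the belt sphere, and carry out all that follows away from $D_m$.

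Just before the end on $T$, insert into $b$ the projection of a loop based in sheet $d-1$ and missing the preimage of $T$. One half of $\tilde b$ follows this loop. The other half stays in sheet $d$, which is a ball because no other disk involves $d$. Such loops represent the whole fundamental group, so we can make $\tilde b$ homotopic to $K$.

A generic homotopy consists of isotopies and of crossing changes of $\tilde b$ with itself or with $L$. We realize these one at a time. Let $\alpha$ be the arc guiding such a change, from $\tilde b$ to the lift of a band $b'$, possibly $b$ itself. Generically it projects to an embedded arc $\delta$ from $b$ to $b'$.

Pushing $b$ along $\delta$ and through $b'$ produces the desired change. It produces a second one if another lift of $\delta$ joins $\tilde b$ to $\tilde b'$. In that event, let $\alpha$ and this other lift run in sheets $i$ and $j$, and put on $\delta$ a hook $(j\,k)$ with $k\ne i,j$. Then $\alpha$ changes only by an isotopy, and the second crossing change disappears.

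Finally, correct the framing by half twists in $b$. ∎

*Proof of Theorem 1.* The "if" part is Proposition 2.1. For the converse, fix $d\ge4$. By Lemma 4.2, every framed link $L\subset\partial W_I$ is isotopic to the lift of a system of bands $\mathcal B$ on $U_I$. We show that the $\sim$-class of $U_I\cup\mathcal B$ does not depend on $\mathcal B$ and is preserved by (K1) and (K2).

Suppose that the lifts $L,L'$ of two systems $\mathcal B,\mathcal B'$ are related by (K1). We may assume the two systems disjoint. Cutting isotopies into short steps gives a sequence
$$L=L_0,\ L_1,\ \dots,\ L_N=L'$$
in which each step replaces just one component. The old and new knots are isotopic in the boundary of the handlebody formed by $W_I$ and the other 2-handles.

After a small perturbation, all the distinct knots in this sequence are disjoint. Apply Lemma 4.2 to the intermediate knots in turn, each time by an ambient isotopy fixing $L\cup L'$ and the knots already treated. Then every $L_k$ is the lift of a system $\mathcal B_k$, and consecutive systems differ in one band. Theorem 2, applied to the union of $U_I$ and their common bands, gives $U_I\cup\mathcal B_k\sim U_I\cup\mathcal B_{k+1}$. This proves both independence of $\mathcal B$ and invariance under (K1).

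Next let (K2) add $h_m$ and a knot $K$ to $(W_I,L)$. Realize $L$ by bands on $U_I$. By general position, the bands miss $D_m$ and the isotopy used misses the feet of $h_m$. By the second part of Lemma 4.2, $K$ is then realized by a band that meets $D_m$ only in one end. This band and $D_m$ form a tongue, which we retract.

Finally, take two transitive surfaces of degree $d$ with 2-equivalent handlebodies. By Lemma 1.3 and Proposition 2.1, we may assume that they are presented by bands on $U_I$ and $U_{I'}$. By Lemma 1.4, their handlebodies are related by (K1) and (K2). Hence the surfaces are $\sim$-equivalent. ∎

## 5. Final remarks

Lemma 4.2 also shows that every connected oriented 2-handlebody arises, up to 2-equivalence, in each degree $d\ge4$. So $F\mapsto M(F)$ is a bijection from transitive surfaces of degree $d$ modulo $\sim$ to such handlebodies modulo 2-equivalence.

The proof gives a reason for the number four. One sheet is reserved for the closed ribbon, and three more are needed to separate the strands of a third Reidemeister move.

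The equivalence theorems for coverings of $S^3$ are derived from Theorem 1 in [3]. We have not revisited that derivation.
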